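\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\sharpP}{\#\cls{P}}
\newcommand{\sharpNP}{\#{\cdot}\cls{NP}}
\newcommand{\sharpcoNP}{\#{\cdot}\cls{coNP}}
\newcommand{\Hilbert}{\textup{\textsc{\#Hilbert}}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\mult}[2]{\langle #1,#2\rangle}

\title{Counting the Hilbert basis of a linear Diophantine system\\
is $\sharpcoNP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of counting the minimal nonzero solutions, over the natural
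numbers, of a system of homogeneous linear equations. These solutions form the
Hilbert basis of the system, an object that is central to associative-commutative
unification and to integer programming. Hermann, Juban and Kolaitis showed in 1999
that the problem is $\sharpP$-hard and belongs to $\sharpcoNP$. We prove that it is
$\sharpcoNP$-complete under subtractive reductions, which answers a question of
Durand, Hermann and Kolaitis. The result holds for coefficients in $\{-1,0,1\}$, and
for congruences modulo any fixed $q\ge3$. The obstacle is that an encoding of Boolean
constraints also creates many unintended basis elements. We remove them by splitting
each variable into $k$ parts and extrapolating the size of the basis to $k=-1$. A
second reduction shows that comparing the size with a given number is
$\cls{PP}^{\cls{NP}}$-complete, that approximating it is $\Sigma_2^p$-hard, and that
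it is not a $\sharpP$ function unless the polynomial hierarchy collapses.
\end{abstract}

\section{Introduction}

Many procedures in automated reasoning end by solving linear equations over the
natural numbers. Unification modulo associativity and commutativity is the best
known example~\cite{BS01}. Such procedures often need a description of all the
solutions. For a homogeneous system $Ax=0$ there is a canonical one: the nonzero
solutions that are minimal in the componentwise order form a finite set, the
\emph{Hilbert basis}, and every solution is a sum of its elements.

The basis can be exponentially large, and its size bounds from below the cost of any
procedure that lists it. It is therefore natural to ask how hard it is to compute
this size. The problem is known as \Hilbert. Hermann, Juban and
Kolaitis~\cite{HJK99} proved that it is $\sharpP$-hard and that it lies in
$\sharpcoNP$, the class of functions that count witnesses recognizable in
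$\cls{coNP}$. Turing reductions cannot tell these two classes apart~\cite{TW92}.
Durand, Hermann and Kolaitis~\cite{DHK05} introduced the finer \emph{subtractive}
reductions for this purpose, and asked whether \Hilbert\ is $\sharpcoNP$-complete
under them.

We show that it is. Every function in $\sharpcoNP$ is the difference of the sizes of
two Hilbert bases whose systems can be built in polynomial time
(Theorem~\ref{thm:exact}). Every such function can also be read off from the leading
binary digits of the size of one Hilbert basis (Theorem~\ref{thm:approx}). The
second result distinguishes \Hilbert\ from the problems in $\sharpP$ in ways that do
not depend on a choice of reduction between counting problems.

\subsection{Related work}

The closest results are the two bounds of~\cite{HJK99}. To our knowledge, neither has
been improved for general systems. For simplicial cones of fixed dimension, Barvinok
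and Woods~\cite{BW03} compute a short generating function for the Hilbert basis, and
hence its size, in polynomial time.

Deciding whether a given solution belongs to the Hilbert basis is
$\cls{coNP}$-complete; see Henk and Weismantel~\cite{HW96}. Durand, Hermann and
Juban~\cite{DHJ02} showed that this remains so for unary input. Our encoding in
Section~\ref{sec:encoding} is a construction of the same kind. A hardness proof for
membership has to control only one vector, however, while a counting reduction has to
account for the whole basis.

Durand, Hermann and Kolaitis~\cite{DHK05} proved that counting the minimal models of
a propositional formula is $\sharpcoNP$-complete under subtractive reductions. In
that setting an unwanted model can be excluded by adding a constraint to the formula.
The solutions of a homogeneous linear system are closed under sums and nonnegative
differences, so the wanted solutions force others upon us.

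Several ingredients of our proofs are classical. Polynomial interpolation has been
used in counting reductions since Valiant~\cite{Val79}. That multisets turn into sets
when the size of the ground set is negated is the simplest case of combinatorial
reciprocity~\cite{Sta74}. Replacing negative weights by a difference of two
unweighted counts is the theme of Curticapean's parity separation for perfect
matchings~\cite{Cur16}. Multiplying the wanted objects until they outnumber all
others is a standard device in approximate counting~\cite{JVV86}. Our contribution
is to apply these ideas in a way that preserves minimality and, in the exact
reduction, needs no division. Finally, the question of which natural counting
functions lie outside $\sharpP$ is studied in general by Ikenmeyer and
Pak~\cite{IP22}.

\subsection{Formal Preliminaries}

We write $\N=\{0,1,2,\dots\}$. Vectors are ordered componentwise, and $v<u$ means
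that $v\le u$ and $v\ne u$. A vector is \emph{Boolean} if its entries are in
$\{0,1\}$. The unit vector of a coordinate $x$ is $e_x$.

A \emph{counting problem} $F$ assigns to each string $w$ a set $F(w)$ of
\emph{witnesses}, of length polynomial in $|w|$, and asks for $|F(w)|$. For a class
$\mathcal C$ of languages, the problem and the function $w\mapsto|F(w)|$ are in
$\#{\cdot}\mathcal C$ if the relation $y\in F(w)$ is in $\mathcal C$. It is
known~\cite{HV95} that
\[
  \sharpP\subseteq\sharpNP\subseteq\sharpcoNP=\sharpP^{\cls{NP}}.
\]
The last class is called $\#\cls{NP}$ in~\cite{HJK99}.

Following~\cite{DHK05}, a \emph{strong subtractive reduction} from $F$ to $G$ is a
pair of polynomial-time maps $r^+,r^-$ such that, for all $w$,
\[
  G(r^-(w))\subseteq G(r^+(w))
  \qquad\text{and}\qquad
  |F(w)|=|G(r^+(w))|-|G(r^-(w))|.
\]
A \emph{subtractive reduction} is a finite chain of strong subtractive reductions. A
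\emph{parsimonious reduction} is a polynomial-time map $r$ with $|F(w)|=|G(r(w))|$.
It gives a strong subtractive reduction whenever $G$ has an instance without
witnesses. All target problems below have one.

\section{Linear Systems and Their Hilbert Bases}

A \emph{system} $S$ consists of a finite set $V$ of variables and finitely many
homogeneous linear equations and congruences over $V$ with integer coefficients. We
call it a \emph{system modulo $q$} if all its constraints are congruences modulo $q$.
Let $\Sol(S)\subseteq\N^V$ be its set of solutions. If $u$ and $v$ are solutions and
$v\le u$, then $u-v$ is a solution. The \emph{Hilbert basis} $H(S)$ is the set of
minimal elements of $\Sol(S)\setminus\{0\}$, and we put $h(S)=|H(S)|$.

An instance of \Hilbert\ is a system $S$ of equations, and its set of witnesses is
$H(S)$. The problem is in $\sharpcoNP$~\cite{HJK99}: basis elements have polynomial
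length, and a smaller nonzero solution certifies that a solution is not minimal.

A system of equations is \emph{sparse} if its coefficients lie in $\{-1,0,1\}$ and
each variable occurs in at most three equations. Our main results are the following.

\begin{thm}[Exact counting]\label{thm:exact}
Let $f\in\sharpcoNP$. From $w$ one can compute in polynomial time sparse systems
$S^+$ and $S^-$ such that
\[
  f(w)=h(S^+)-h(S^-).
\]
The problem \Hilbert\ is $\sharpcoNP$-complete under subtractive reductions, even for
sparse systems. For each fixed $q\ge3$, both statements also hold for systems
modulo~$q$.
\end{thm}

\begin{thm}[Approximate counting]\label{thm:approx}
Let $f\in\sharpcoNP$. From $w$ and an integer $m\ge1$ one can compute, in time
polynomial in $|w|+m$, a sparse system $S$ and a power of two $K$ such that
\[
  K f(w)\le h(S)\le K\bigl(f(w)+2^{-m}\bigr).
\]
\end{thm}

We carry out both constructions with congruences, because these bound the entries of
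basis elements. The next lemma records this fact and lets us return to equations at
the end. Write $S\oplus T$ for the union of two systems after their variables have
been renamed apart.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $c\ge1$ and $c\,e_x\in\Sol(S)$, then $u_x\le c$ for every $u\in H(S)$. In
particular, the basis elements of a system modulo $q$ have entries at most $q$.
\item $h(S\oplus T)=h(S)+h(T)$.
\item From a system $S$ of congruences, with moduli given in unary, one can compute
in polynomial time a sparse system $S'$ with $h(S')=h(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), if $u_x>c$ then $0<c\,e_x<u$. For (2), if $(u,v)$ solves $S\oplus T$, then
so do $(u,0)$ and $(0,v)$. The basis therefore consists of the vectors $(u,0)$ with
$u\in H(S)$ and the vectors $(0,v)$ with $v\in H(T)$.

For (3), write each congruence as $\sum_x c_xx\equiv0\pmod q$ with $0\le c_x<q$, and
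replace it by the equation $\sum_x c_xx=qs$ with a new variable $s$. Each solution
extends in exactly one way, and $s$ is a nondecreasing function of the old variables.
Next write each multiple of a variable as a repeated sum. If $x$ now has $r\ge1$
occurrences, replace them by distinct variables $x^1,\dots,x^r$ and add the equations
$x^i=x^{i+1}$ for $1\le i<r$. The result is sparse. Both steps induce order
isomorphisms between the solution sets, so they preserve $h$.
\end{proof}

\section{Constructions on Linear Systems}

The reductions use three constructions. The first represents the objects to be
counted by certain Boolean basis elements. The second gives each basis element a
weight that depends on its entries. The third selects the basis elements in which a
given variable equals $1$, and multiplies their number by a large constant.

\subsection{Encoding Boolean constraints}\label{sec:encoding}

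A \emph{one-in-three formula} $\varphi$ consists of integers $1\le n\le N$ and a list
of triples $(j,k,l)\in\{1,\dots,N\}^3$, in which indices may repeat. A \emph{model}
is a vector $\beta\in\{0,1\}^N$ such that $\beta_j+\beta_k+\beta_l=1$ for every
triple. A vector $\alpha\in\{0,1\}^n$ is \emph{blocked} if no model has $\alpha$ as
its first $n$ entries. The following is a standard form of Schaefer's
reduction~\cite{Sch78}.

\begin{lem}\label{lem:source}
Let $f\in\sharpcoNP$. From $w$ one can compute in polynomial time a one-in-three
formula with exactly $f(w)$ blocked vectors.
\end{lem}

\begin{proof}
Pad the witnesses injectively to a common length $n\ge1$. Not being a padded witness
is an $\cls{NP}$ property. The Cook--Levin construction thus gives a 3-CNF formula in
which an assignment to the first $n$ variables extends to a satisfying assignment
exactly when it is not a padded witness.

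Write $R(a,b,c)$ for $a+b+c=1$. With new variables $o$ and $o'$, the constraint
$R(o,o,o')$ forces $o=0$. Then $R(x,\bar x,o)$ defines the negation $\bar x$ of a
variable $x$. Replace each clause $x\vee y\vee z$ by
\[
  R(\bar x,a,b)\wedge R(b,y,c)\wedge R(c,d,\bar z)
\]
with new variables $a,b,c,d$. If $x=y=z=0$, the outer constraints force $b=c=0$ and
the middle one fails. Otherwise take $(b,c)=(0,0)$ if $y=1$, $(b,c)=(1,0)$ if $y=0$
and $x=1$, and $(b,c)=(0,1)$ in the remaining case. Then $a=x-b$ and $d=z-c$ complete
the assignment.
\end{proof}

Fix a one-in-three formula $\varphi$. Let $V$ consist of two \emph{markers} $z,z'$,
of variables $t_j,\bar t_j$ for $1\le j\le N$, and of variables
$a_i,\bar a_i,b_i,\bar b_i$ for $1\le i\le n$. The system $B$ over $V$ has the
following equations:
\begin{align}
  t_j+\bar t_j&=z+z' &&(1\le j\le N),\label{eq:t}\\
  a_i+\bar a_i&=z,\qquad b_i+\bar b_i=z' &&(1\le i\le n),\label{eq:ab}\\
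  t_i&=a_i+b_i &&(1\le i\le n),\label{eq:link}\\
  t_j+t_k+t_l&=z+2z' &&((j,k,l)\text{ a triple of }\varphi).\label{eq:triple}
\end{align}
Let $B_q$ be the system obtained by reading these equations modulo $q$. For
$\alpha\in\{0,1\}^n$, define a Boolean vector $u^\alpha$ by
\[
  z=z'=1,\qquad t_j=\bar t_j=1,\qquad
  a_i=\bar b_i=\alpha_i,\qquad \bar a_i=b_i=1-\alpha_i.
\]
These vectors are distinct solutions of $B$, and each has exactly $2+2N+2n$ nonzero
entries.

\begin{prop}\label{prop:encoding}
Let $q\ge3$.
\begin{enumerate}
\item The Boolean solutions of $B_q$ with $z=z'=1$ are exactly the vectors
$u^\alpha$.
\item $u^\alpha\in H(B_q)$ if and only if $\alpha$ is blocked.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that every Boolean solution of $B_q$ solves $B$. The two sides of each
equation in \eqref{eq:t}--\eqref{eq:link} differ by at most $2$, so they are equal.
The two sides of \eqref{eq:triple} lie between $0$ and $3$, so they can be different
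only if one is $0$ and the other is $3$. If the right side is $0$, then $z=z'=0$, and
\eqref{eq:t} makes the left side $0$. If the right side is $3$, then $z=z'=1$, and
\eqref{eq:t} makes the left side $3$.

Now let a Boolean solution have $z=z'=1$. By \eqref{eq:t}, all $t_j$ and $\bar t_j$
equal $1$. By \eqref{eq:link}, $b_i=1-a_i$. The remaining entries are determined by
\eqref{eq:ab}, and the solution is $u^\alpha$ with $\alpha_i=a_i$. This proves (1).

For (2), suppose that $\alpha$ extends to a model $\beta$. The vector $v$ given by
\[
  z=1,\quad z'=0,\quad t_j=\beta_j,\quad \bar t_j=1-\beta_j,\quad
  a_i=\alpha_i,\quad \bar a_i=1-\alpha_i,\quad b_i=\bar b_i=0
\]
solves $B$, and $0<v<u^\alpha$. Hence $u^\alpha$ is not minimal.

Conversely, suppose that $0<v<u^\alpha$ for a solution $v$ of $B_q$. Then $v$ and
$u^\alpha-v$ are nonzero Boolean solutions of $B$. By \eqref{eq:t} and \eqref{eq:ab},
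the only solution of $B$ with $z=z'=0$ is zero. So one of the two vectors has
$(z,z')=(1,0)$, and we may assume it is $v$. In $v$ we have $b_i=0$ and
$a_i+\bar a_i=1$, with $a_i\le\alpha_i$ and $\bar a_i\le1-\alpha_i$. Thus
$a_i=\alpha_i$, and \eqref{eq:link} gives $t_i=\alpha_i$ for $i\le n$. By
\eqref{eq:triple}, $(t_1,\dots,t_N)$ is a model, so $\alpha$ is not blocked.
\end{proof}

The proposition says nothing about the other elements of $H(B_q)$, and there may be
exponentially many of them. For instance, \eqref{eq:t} allows $(t_j,\bar t_j)=(2,0)$
when both markers are $1$. Whether such a solution is minimal can depend on another
satisfiability question, in which $\beta_j$ is fixed. We will cancel these elements
without describing them.

\subsection{Splitting variables}

Let $S$ be any system and let $\kappa$ assign a natural number $\kappa_x$ to each of
its variables $x$. The system $S[\kappa]$ is obtained by replacing every $x$ by a sum
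$x_1+\dots+x_{\kappa_x}$ of new variables, the \emph{parts} of $x$. If $\kappa_x=0$,
then $x$ is replaced by $0$. Let $\sigma$ map an assignment of the parts to the
assignment of their sums.

For $a\in\N$, define a polynomial of degree $a$ in $k$ by
\[
  \mult{k}{a}=\frac{k(k+1)\cdots(k+a-1)}{a!},\qquad\text{with }\mult{k}{0}=1.
\]
For every $k\in\N$, including $k=0$, its value is the number of vectors in $\N^k$
whose entries sum to $a$.

\begin{prop}\label{prop:split}
A vector $\hat u$ belongs to $H(S[\kappa])$ if and only if $\sigma(\hat u)\in H(S)$.
Each $u\in H(S)$ is therefore the image of exactly $\prod_x\mult{\kappa_x}{u_x}$
elements of $H(S[\kappa])$.
\end{prop}

\begin{proof}
The vector $\hat u$ is a nonzero solution of $S[\kappa]$ exactly when
$\sigma(\hat u)$ is a nonzero solution of $S$. If $0<\hat v<\hat u$, then
$0<\sigma(\hat v)<\sigma(\hat u)$. Conversely, let $0<v<\sigma(\hat u)$. Starting
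from $\hat u$, decrease the parts of each $x$ until their sum is $v_x$. This gives
$\hat v$ with $\sigma(\hat v)=v$ and $0<\hat v<\hat u$. In both directions, $\hat v$
is a solution exactly when $\sigma(\hat v)$ is one. The count follows because the
parts of different variables are chosen independently.
\end{proof}

At $k=-1$ the weights vanish on all entries greater than $1$:
\begin{equation}\label{eq:reciprocity}
  \mult{-1}{0}=1,\qquad \mult{-1}{1}=-1,\qquad \mult{-1}{a}=0\quad(a\ge2).
\end{equation}
We reach this value by extrapolation. If $p$ is a polynomial of degree at most $d$,
its finite difference of order $d+1$ vanishes, so
$\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}p(j-1)=0$. Equivalently,
\begin{equation}\label{eq:extrapolate}
  p(-1)=\sum_{k=0}^{d}(-1)^k\binom{d+1}{k+1}\,p(k).
\end{equation}
The coefficients here are integers. This matters because a subtractive reduction
cannot divide.

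\begin{exa}
The congruence $x+2y\equiv0\pmod3$ has the Hilbert basis $\{(1,1),(3,0),(0,3)\}$.
Splitting both variables into $k$ parts gives a basis of size
$p(k)=k^2+2\mult{k}{3}$. For $k=0,1,2,3$ the sizes are $0,3,12,29$. By
\eqref{eq:extrapolate},
\[
  p(-1)=4\cdot0-6\cdot3+4\cdot12-29=1.
\]
Only the Boolean element $(1,1)$ contributes to this value.
\end{exa}

\subsection{Selecting and multiplying basis elements}

The coefficients in \eqref{eq:extrapolate} are exponential in $d$, so we cannot
realize them by taking disjoint copies of a system. We use a marker instead. For a
system $S$ with a distinguished variable $z$, let
\[
  h_1(S)=|\{u\in H(S)\mid u_z=1\}|.
\]

\begin{prop}\label{prop:scale}
Fix $q\ge3$. Given a system $S$ modulo $q$ with a distinguished variable $z$, and an
integer $c$ in binary, one can compute in polynomial time systems $T^+,T^-$ modulo
$q$ such that $c\,h_1(S)=h(T^+)-h(T^-)$.
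\end{prop}

\begin{proof}
First let $c=1$. Let $p(k)$ be the size of the basis after $z$ alone has been split
into $k$ parts, and let $n_a$ be the number of $u\in H(S)$ with $u_z=a$. By
Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:split},
$p(k)=\sum_{a=0}^q n_a\mult{k}{a}$. This polynomial has degree at most $q$, and it
satisfies $p(0)=n_0$ and $p(-1)=n_0-n_1$. Hence
\[
  h_1(S)=p(0)-\sum_{k=0}^{q}(-1)^k\binom{q+1}{k+1}\,p(k).
\]
The coefficients depend only on $q$. We form $T^+$ and $T^-$ as disjoint unions of
the corresponding numbers of copies of the split systems, according to sign, and
apply Lemma~\ref{lem:basic}(2).

Next we show how to double $h_1$. Let $S'$ be $S$ with two new variables $y,y'$ and
the congruence $y+y'\equiv z\pmod q$. Write its solutions as $(u,s)$ with $s\in\N^2$.
We claim that a solution with $u_z=1$ is minimal exactly when $u\in H(S)$ and $s$ is
a unit vector.

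Suppose that $(u,s)$ is minimal. Since $s\ne0$, there is a unit vector $s'\le s$. As
$(u,s')$ is a solution, $s=s'$. If $0<v<u$ for some $v\in\Sol(S)$, then $(v,v_zs)$
would be a smaller nonzero solution. So $u\in H(S)$. Conversely, let $u\in H(S)$, let
$s$ be a unit vector, and let $(v,s')\le(u,s)$ be a solution. Then $v=0$ or $v=u$.
The new congruence gives $s'=0$ in the first case and $s'=s$ in the second. This
proves the claim, and so $h_1(S')=2h_1(S)$.

Repeating this step $j$ times multiplies $h_1$ by $2^j$ and adds only $2j$ variables.
For general $c$, apply the case $c=1$ to one such system for each nonzero binary
digit of $|c|$, and take disjoint unions. If $c<0$, exchange $T^+$ and $T^-$.
\end{proof}

\section{The Reductions and Their Correctness}

For the proofs of the two theorems, fix $f\in\sharpcoNP$ and an input $w$. Let
$\varphi$ be the formula of Lemma~\ref{lem:source}, and let $V$, $B_q$ and $u^\alpha$
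be as in Section~\ref{sec:encoding}.

\subsection{Exact counting}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $q\ge3$ and define the polynomial
\[
  Q(k)=\sum_{\substack{u\in H(B_q)\\ u_z=1,\ u_{z'}\ge1}}\
       \prod_{x\in V\setminus\{z\}}\mult{k}{u_x}.
\]
By Lemma~\ref{lem:basic}(1), its degree is at most $d=q|V|$.

We evaluate $Q$ at $-1$. By \eqref{eq:reciprocity}, only Boolean vectors contribute.
By Proposition~\ref{prop:encoding}, the Boolean vectors in the sum are the $u^\alpha$
with $\alpha$ blocked, and there are $f(w)$ of them. Each has $1+2N+2n$ nonzero
entries outside $z$, so each contributes $-1$. Thus
\begin{equation}\label{eq:value}
  Q(-1)=-f(w).
\end{equation}

Next we evaluate $Q$ at $k\in\N$. Let $C_k$ be obtained from $B_q$ by splitting every
variable except $z$ into $k$ parts. Let $C_k'$ be obtained in the same way, except
that $z'$ is replaced by $0$. By Proposition~\ref{prop:split}, $h_1(C_k)$ is the sum
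of $\prod_{x\ne z}\mult{k}{u_x}$ over all $u\in H(B_q)$ with $u_z=1$, and $h_1(C_k')$
is the same sum restricted to $u_{z'}=0$. Hence $Q(k)=h_1(C_k)-h_1(C_k')$. Together
with \eqref{eq:extrapolate} and \eqref{eq:value}, this gives
\[
  f(w)=\sum_{k=0}^{d}(-1)^{k+1}\binom{d+1}{k+1}\bigl(h_1(C_k)-h_1(C_k')\bigr).
\]
The right side is a sum of $2(d+1)$ terms of the form $c\,h_1(S)$, where $S$ has
polynomial size and $|c|\le2^{d+1}$. Apply Proposition~\ref{prop:scale} to each term.
Let $S^+$ be the disjoint union of the resulting systems $T^+$, and $S^-$ that of the
systems $T^-$. These are systems modulo $q$, they are computable in polynomial time,
and $f(w)=h(S^+)-h(S^-)$. To obtain sparse systems, take $q=3$ and apply
Lemma~\ref{lem:basic}(3).

It remains to turn this identity into a subtractive reduction. Let $F$ be a counting
problem in $\sharpcoNP$ with $|F(w)|=f(w)$. Define a problem $G$, also in
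$\sharpcoNP$, by
\[
  G(w,-)=\{0\}\times H(S^-),\qquad
  G(w,+)=G(w,-)\cup\bigl(\{1\}\times F(w)\bigr).
\]
The maps $w\mapsto(w,\pm)$ form a strong subtractive reduction from $F$ to $G$.
Moreover, $|G(w,-)|=h(S^-)$ and $|G(w,+)|=h(S^-)+f(w)=h(S^+)$. So
$(w,\pm)\mapsto S^\pm$ is a parsimonious reduction from $G$ to the problem of
counting the basis. This proves hardness in both the sparse and the modular case.
Membership in $\sharpcoNP$ holds for equations by~\cite{HJK99}, and for systems
modulo $q$ by Lemma~\ref{lem:basic}(1).
\end{proof}

\subsection{Approximate counting}

For the second reduction we give the vectors $u^\alpha$ a much larger weight than all
other basis elements. Splitting is not suited to this, since it favors large entries.
We use weights that depend only on parities.

Let $\Lambda$ be the set consisting of the linear forms
\[
  z,\quad z',\quad t_j,\quad \bar t_j\quad(j\le N),\qquad
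  a_i+\bar a_i,\quad b_i+\bar b_i,\quad a_i+b_i,\quad \bar a_i+\bar b_i\quad(i\le n).
\]
Each of them takes the value $1$ at every $u^\alpha$.

\begin{lem}\label{lem:dominate}
If $u\in\N^V$ and $\lambda(u)\ge1$ for all $\lambda\in\Lambda$, then $u\ge u^\alpha$
for some $\alpha$.
\end{lem}

\begin{proof}
The entries $z,z',t_j,\bar t_j$ of $u$ are positive. Fix $i\le n$. If $a_i$ and
$\bar b_i$ are both positive, put $\alpha_i=1$. Otherwise one of them is zero. The
two forms in which that variable occurs show that $\bar a_i$ and $b_i$ are both
positive, and we put $\alpha_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $r=|\Lambda|\ge8$, $L=3|V|+m$ and $K=2^{rL}$. Extend $B_3$ to a system $T$ by
adding, for each $\lambda\in\Lambda$ and $1\le\ell\le L$, a pair of new variables and
the congruence
\[
  y_{\lambda,\ell}+y'_{\lambda,\ell}\equiv\lambda\pmod2.
\]
Write the solutions of $T$ as $(u,s)$, where $u\in\N^V$ and $s$ lists the values of
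the $rL$ pairs.

The basis elements with $u=0$ have a single nonzero pair, which is $(2,0)$, $(1,1)$
or $(0,2)$. There are $3rL$ of them. A basis element with $u\ne0$ lies above none of
these. Each of its pairs is therefore zero if the corresponding $\lambda(u)$ is even,
and a unit vector if $\lambda(u)$ is odd. Also $u\in\{0,\dots,6\}^V$ by
Lemma~\ref{lem:basic}(1), since $(6e_x,0)$ is a solution for every $x\in V$. We
divide the basis elements with $u\ne0$ into two cases.

\smallskip
\emph{Case 1: every $\lambda(u)$ is odd.}
By Lemma~\ref{lem:dominate}, $u\ge u^\alpha$ for some $\alpha$. Since $(u^\alpha,s)$
is also a solution, minimality gives $u=u^\alpha$. For each $\alpha$ there are $K$
choices of $s$ in which all pairs are unit vectors. We show that, for each of them,
$(u^\alpha,s)$ is minimal exactly when $\alpha$ is blocked.

If $\alpha$ is not blocked, Proposition~\ref{prop:encoding} gives a solution $v$ of
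$B_3$ with $0<v<u^\alpha$. Each $\lambda(v)$ is $0$ or $1$. Obtain $s'$ from $s$ by
setting to zero the pairs with $\lambda(v)=0$. Then $(v,s')$ is a smaller nonzero
solution of $T$. If $\alpha$ is blocked, every solution $(v,s')\le(u^\alpha,s)$ has
$v=0$ or $v=u^\alpha$. The parity constraints then give $s'=0$ or $s'=s$,
respectively. So this case contains exactly $Kf(w)$ basis elements.

\smallskip
\emph{Case 2: some $\lambda(u)$ is even.}
The $L$ pairs belonging to that form are zero. For each of the at most $7^{|V|}-1$
possible vectors $u$, there are thus at most $2^{(r-1)L}$ choices of $s$.

\smallskip
Since $r\ge8$, we have $3rL\le2^{(r-1)L}$. Adding up,
\[
  0\le h(T)-Kf(w)\le 7^{|V|}\,2^{(r-1)L}\le 2^{3|V|-L}K=2^{-m}K.
\]
Lemma~\ref{lem:basic}(3) turns $T$ into a sparse system with a basis of the same
size.
\end{proof}

\subsection{Limits of the reductions}

The reduction in Theorem~\ref{thm:exact} is a chain of two steps, and it requires a
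modulus of at least $3$. Neither feature is likely to be avoidable.

\begin{prop}\label{prop:limits}\leavevmode
\begin{enumerate}
\item Unless $\cls P=\cls{NP}$, there is no strong subtractive reduction, and hence
no parsimonious reduction, from $\#\mathrm{SAT}$ to \Hilbert.
\item Counting the Hilbert basis of a system modulo $2$ is in $\sharpP$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), suppose that such a reduction maps a formula to systems of equations with
$H(S^-)\subseteq H(S^+)$. The formula is satisfiable exactly when the inclusion is
strict. Whether a basis is empty can be decided by linear programming, which settles
the case $H(S^-)=\emptyset$. Otherwise the two systems have the same number of
variables, and $\Sol(S^-)\subseteq\Sol(S^+)$ because a basis generates all
solutions. The bases are then equal exactly when every equation of $S^-$ holds on the
cone of nonnegative rational solutions of $S^+$. This too can be decided by linear
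programming, so satisfiability is in $\cls P$.

For (2), a basis element with an entry $u_x\ge2$ must equal $2e_x$. This vector is
minimal exactly when the column of $x$ is nonzero modulo $2$. A Boolean vector is a
basis element exactly when its support indexes a minimal linearly dependent set of
columns over $\mathbb F_2$. Both conditions can be tested in polynomial time.
\end{proof}

\section{Consequences}

We first derive statements that do not mention subtractive reductions. Recall that
$\cls{GapP}$ consists of the differences of two $\sharpP$ functions, and that
$\cls{SPP}$ consists of the languages whose characteristic function is in
$\cls{GapP}$.

\begin{cor}\label{cor:classes}
The following hold for systems of equations, and remain true for sparse systems.
\begin{enumerate}
\item Deciding whether $h(S)\ge c$, given $S$ and a number $c$ in binary, is
$\cls{PP}^{\cls{NP}}$-complete under polynomial-time many-one reductions.
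\item Approximating $h(S)$ within a factor of $2$ is $\Sigma_2^p$-hard.
\item If $h\in\sharpNP$, in particular if $h\in\sharpP$, then the polynomial
hierarchy collapses to $\cls{AM}$.
\item $h\in\cls{GapP}$ if and only if $\cls{NP}\subseteq\cls{SPP}$.
\end{enumerate}
\end{cor}

\begin{proof}
The languages in $\cls{PP}^{\cls{NP}}$ are the sets $\{w\mid f(w)\ge g(w)\}$ with
$f\in\sharpP^{\cls{NP}}=\sharpcoNP$ and $g$ an integer-valued polynomial-time
function. This gives membership in (1). For hardness, apply
Theorem~\ref{thm:approx} with $m=1$. Then $f(w)\ge g(w)$ exactly when
$h(S)\ge Kg(w)$.

Every language in $\Sigma_2^p$ has the form $\{w\mid f(w)>0\}$ with
$f\in\sharpcoNP$. With $m=3$, Theorem~\ref{thm:approx} gives $h(S)\ge K$ on positive
instances and $h(S)\le K/8$ on negative ones. This proves (2). For (3), the protocol
of Goldwasser and Sipser~\cite{GS86} distinguishes in $\cls{AM}$ between size at
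least $K$ and size at most $K/2$, for sets whose membership problem is in
$\cls{NP}$. So $h\in\sharpNP$ implies $\cls{coNP}\subseteq\cls{AM}$, and the latter
inclusion collapses the polynomial hierarchy to $\cls{AM}$~\cite{BHZ87}.

For (4), the characteristic function of a $\cls{coNP}$ language is in $\sharpcoNP$.
If $h\in\cls{GapP}$, then Theorem~\ref{thm:exact} puts this function in
$\cls{GapP}$, and with it the characteristic function of the complement. Conversely,
$\cls{GapP}^{\cls{SPP}}=\cls{GapP}$~\cite{FFK94}, so $\cls{NP}\subseteq\cls{SPP}$
implies $h\in\sharpP^{\cls{NP}}\subseteq\cls{GapP}$.
\end{proof}

Part (2) is tight up to randomization. Every $\sharpP$ function can be approximated
within a factor of $2$ in randomized polynomial time with an $\cls{NP}$
oracle~\cite{Sto85,JVV86}. That result relativizes, so a $\Sigma_2^p$ oracle suffices
for $h$.

The completeness result also carries over to inhomogeneous systems.

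\begin{cor}\label{cor:inhom}
Counting the minimal solutions in $\N^r$ of a system $Ax=b$ is $\sharpcoNP$-complete
under subtractive reductions, even if all entries of $A$ and $b$ are in $\{-1,0,1\}$.
\end{cor}

\begin{proof}
Consider the homogeneous system $Ax-bz=0$. If a solution with $z=1$ is a sum of two
nonzero solutions, then exactly one summand has $z=1$. The minimal solutions of
$Ax=b$ therefore correspond to the basis elements with $z=1$, which proves
membership.

For hardness, add to a sparse system $Ax=0$ the equation $x_1+\dots+x_r-s=1$ with a
new variable $s$. The solutions of the new system correspond bijectively to the
nonzero solutions of the old one, and $s$ is nondecreasing in $x$. The correspondence
is thus an order isomorphism, and it gives a parsimonious reduction from \Hilbert\
for sparse systems.
\end{proof}

Consider unification modulo one associative and commutative operation with a unit,
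in the presence of one free constant. The members of a minimal complete set of
unifiers correspond bijectively to the minimal solutions of the associated
inhomogeneous system~\cite{BS01}. By Corollary~\ref{cor:inhom}, counting them for a
finite set of term equations is $\sharpcoNP$-complete as well.

\section{Conclusion}

We have shown that the upper bound of Hermann, Juban and Kolaitis gives the exact
complexity of counting a Hilbert basis. The problem is $\sharpcoNP$-complete for
sparse systems of equations and for congruences modulo any fixed $q\ge3$, whereas it
is in $\sharpP$ modulo $2$. Its threshold and approximation versions likewise lie one
$\cls{NP}$ oracle above those of $\#\mathrm{SAT}$.

Our constructions use an unbounded number of constraints. They do not settle the case
of a single equation with coefficients in binary. They also rely on nonnegativity
when congruences are turned into equations, and so they do not determine the
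complexity of counting the Graver basis of an integer matrix.

\end{document}
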